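# Invariant maximal dissipative extensions without finiteness of the deficiency indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makarov and Tsekanovskiĭ proved that a symmetric operator with finite deficiency indices, invariant under a cyclic or one-parameter group of affine maps, has an invariant maximal dissipative extension. We prove existence for every subgroup of the affine group when one index is finite, and for the whole affine group with arbitrary indices. For every commutative or continuously represented subgroup we prove existence with arbitrary indices after passing to infinite multiplicity. The main tool is a positive solution, up to multiplicity, of Phillips' extension problem for commutative groups on Krein spaces.

## 1. Introduction

Hilbert spaces are complex and separable. Let $\mathcal G$ be the group of maps $g(x)=ax+b$, $a>0$, under composition. Let $U$ be a unitary representation of a subgroup $G\subset\mathcal G$ on a Hilbert space $H$. A closed densely defined operator $A$ is *$G$-invariant* if
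$$U_g\operatorname{Dom}A=\operatorname{Dom}A,\qquad U_g^*AU_g=aA+b\qquad(g\in G).$$
In [MT] the roles of $U_g$ and $U_g^*$ are interchanged. Our order is the one compatible with $U_gU_h=U_{g\circ h}$ for noncommutative $G$.

Let $S$ be a $G$-invariant symmetric operator with deficiency indices $n_\pm$. The problem is to find a $G$-invariant maximal dissipative extension $A$ of $S$. Such an $A$ solves the restricted Weyl relations $U_g^*e^{isA}U_g=e^{isb}e^{iasA}$, $s\ge0$.

### Known results

Makarov and Tsekanovskiĭ [MT, Theorems 5.2 and 5.4] proved existence in two cases:

- $S$ is semibounded;
- both indices are finite and $G$ is cyclic or a continuous one-parameter group.

The translation case goes back to Jørgensen and Muhly [JM]. Later work treats translations with indices $(1,1)$ [MT2], dilations with finite indices [Kr], and nonnegative operators [FRS].

Through the standard dictionary recalled in §2, Naimark's theorems [N1, N2] also give existence when one index is finite and $G$ is either commutative, or connected and continuously represented.

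When both indices are infinite, one meets Phillips' problem [P]: does a dual pair of subspaces of a Krein space, invariant under a commutative group of $J$-unitary operators, extend to an invariant maximal dual pair? The known positive results need additional hypotheses, such as boundedness of the group, compactness of off-diagonal blocks, or definitizability; see [P, AI, KST]. To my knowledge the problem is open even for one operator and the zero pair.

### New results

**Theorem 1.** Let $S$ be a closed, densely defined, $G$-invariant symmetric operator.

**(a)** Suppose that $G$ is commutative or that $U$ is strongly continuous. Then, for arbitrary $n_\pm$, the operator $S\otimes I$ on $H\otimes\ell^2$ has a maximal dissipative extension that is $G$-invariant with respect to $U\otimes I$.

**(b)** Suppose that $G=\mathcal G$ and that $U$ is strongly continuous. Then, for arbitrary $n_\pm$, the operator $S$ itself has a $G$-invariant maximal dissipative extension.

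**(c)** Suppose that $\min(n_+,n_-)<\infty$. Then $S$ itself has a $G$-invariant maximal dissipative extension, for every $G\subset\mathcal G$ and with no continuity assumption.

Part (c) contains [MT, Theorem 5.4] and the consequences of Naimark's theorems above. Parts (a) and (b) need no finiteness, compactness or semiboundedness. Part (a) applies to $S$ itself whenever $(S,U)$ has infinite multiplicity, that is, is unitarily equivalent to $(S\otimes I,U\otimes I)$. It rests on the following theorem, whose terms are defined in §2.

**Theorem 2.** Let $\Gamma$ be any commutative group of $J$-unitary operators on a separable Krein space $\mathcal K$, and let $(L_+,L_-)$ be an invariant dual pair. Then $\mathcal K\otimes\ell^2$ has a $(\Gamma\otimes I)$-invariant maximal nonnegative subspace $L$ with
$$L_+\otimes\ell^2\subset L,\qquad L_-\otimes\ell^2\subset L^\perp .$$

I do not know whether the factor $\ell^2$ can always be removed. In §6 we show that removing it from Theorem 1(a), even for dilations, would give every bounded $J$-self-adjoint operator an invariant maximal nonnegative subspace.

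## 2. Preliminaries

A Krein space is a Hilbert space $\mathcal K=\mathcal K_+\oplus\mathcal K_-$ with the form $[x,y]=\langle Jx,y\rangle$, where $J=P_+-P_-$. We write $[x]=[x,x]$. The symbol $\perp$ and the adjoint $\#$ refer to this form. A *$J$-unitary* operator is a bounded invertible operator preserving it.

A *dual pair* $(L_+,L_-)$ consists of a closed nonnegative subspace and a closed nonpositive subspace with $L_+\perp L_-$. A *completion* of the pair is a maximal nonnegative subspace $L$ with $L_+\subset L\subset L_-^\perp$.

We use the following standard facts [AI].

1. The maximal nonnegative subspaces are the graphs $\operatorname{gr}K=\{u+Ku:u\in\mathcal K_+\}$ of contractions $K:\mathcal K_+\to\mathcal K_-$. Their orthogonal complements are the maximal nonpositive subspaces. If $L$ is closed and nonnegative, then $P_+L$ is closed, and $L$ is maximal exactly when $P_+L=\mathcal K_+$.
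2. Every dual pair has a completion (Phillips [P]).
3. The range of a bounded idempotent $P=P^\#$ is a Krein space.
4. Let the positive index $\kappa=\dim\mathcal K_+$ be finite. Then closed nondegenerate subspaces are orthogonally complemented Krein spaces. If $X$ is neutral, then $X^\perp/X$ is a Krein space of positive index $\kappa-\dim X$.
5. If $\kappa<\infty$, every commuting family of $J$-unitary operators has a common invariant nonnegative subspace of dimension $\kappa$ (Naimark [N1]).

A $J$-unitary operator $g$ acts on contractions by $\operatorname{gr}(g\cdot K)=g\operatorname{gr}K$.

Solvable groups, taken as discrete groups, have left-invariant means $m$. Means of bounded families of vectors or operators are taken weakly. They lie in the weakly closed convex hull of the family.

**The boundary space.** Put
$$\mathcal K=\operatorname{Dom}S^*/\operatorname{Dom}S\cong\ker(S^*-i)\oplus\ker(S^*+i).$$
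This is a Krein space, with $[f]=\operatorname{Im}\langle S^*f,f\rangle=\|f_+\|^2-\|f_-\|^2$. The maximal dissipative extensions of $S$ are the restrictions $A_K$ of $S^*$ to $\operatorname{Dom}S+\operatorname{gr}K$; see [MT, §3].

Since $S^*U_g=U_g(aS^*+b)$, the operators $a^{-1/2}U_g$ induce a $J$-unitary representation $\pi$ of $G$ on $\mathcal K$. It is strongly continuous if $U$ is. The extension $A_K$ is $G$-invariant exactly when $\operatorname{gr}K$ is $\pi$-invariant. For translations $T_b=\pi(x\mapsto x+b)$, estimating the graph norm gives
$$\|T_b\|\le 1+|b|.\tag{1}$$

The boundary space of $S\otimes I$ is $\mathcal K\otimes\ell^2$, with representation $\pi\otimes I$. Hence Theorem 2 implies Theorem 1(a) for commutative $G$.

## 3. Proof of Theorem 2

We may assume $\mathcal K_+\ne0$. We first construct a density operator whose purification generates an invariant nonnegative subspace of $\mathcal K\otimes\ell^2$. Repeating the construction then gives a maximal subspace.

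### 3.1. Forms

Call $\beta:\mathcal K\to[-\infty,\infty)$ *quadratic* if

- $\operatorname{Dom}\beta=\{\beta>-\infty\}$ is a linear subspace, not necessarily dense;
- $\beta$ is a Hermitian quadratic form on this subspace;
- $\beta\le C\|\cdot\|^2$ for some $C>0$.

Given the last condition, the Jordan–von Neumann theorem shows that the first two are equivalent to $\beta(0)=0$, $\beta(\lambda x)=|\lambda|^2\beta(x)$ for $\lambda\neq0$, and the parallelogram law.

A *form* will mean an upper semicontinuous quadratic function. Sums and positive multiples of forms are forms.

If $\beta$ is quadratic and $n>C$, then $\beta_n(x)=\sup_y(\beta(y)-n\|x-y\|^2)$ satisfies the same identities and is a bounded form. The $\beta_n$ decrease to the upper semicontinuous envelope of $\beta$. So this envelope is a form, and every form is a decreasing limit of bounded forms (compare [Si]).

Define
$$q(x)=\inf_{l\in L_+}[x+l]\quad(x\in L_-^\perp),\qquad q(x)=-\infty\quad(x\notin L_-^\perp).\tag{2}$$
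An infimum over a subspace preserves the quadratic identities, and an infimum of continuous functions is upper semicontinuous. Thus $q$ is a $\Gamma$-invariant form. It satisfies $q\le[\cdot]\le\|\cdot\|^2$, and it is nonnegative on every completion of $(L_+,L_-)$.

Fix an invariant mean $m$ on $\Gamma$.

**Lemma 3.** Let $\beta$ be a form with $\beta\le c\|\cdot\|^2$ on a closed subspace $W$, where $c\in\mathbb R$. Let $(w_g)_{g\in\Gamma}$ be a bounded family in $W$ with mean zero. If $\beta(x+w_g)\ge0$ for all $g$, then $\beta(x)\ge-c\,m(\|w_g\|^2)$.

*Proof.* The function $w\mapsto\beta(x+w)-c\|w\|^2$ is concave and upper semicontinuous on $W$. Its hypograph is therefore closed and convex. It contains the points $(w_g,-c\|w_g\|^2)$, and hence their mean. ∎

### 3.2. Admissible forms

Say that a form $\beta$ has *margin* $\delta>0$ if $\beta\le-\delta\|\cdot\|^2$ on $\mathcal K_-$. For an invariant form with a margin, let $Z(\beta)$ be the set of contractions $K$ with $\beta\ge0$ on $\operatorname{gr}K$.

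The set $Z(\beta)$ is $\Gamma$-invariant. It is convex and compact in the weak operator topology, because $y\mapsto\beta(u+y)$ is concave and upper semicontinuous on $\mathcal K_-$. By fact 2, $Z(q)\neq\emptyset$.

By compactness and Zorn's lemma, there is a minimal set $\Lambda$ among the nonempty subsets of $Z(q)$ that are intersections of sets $Z(\beta)$. (Minimal invariant convex sets are a familiar device from Kirk's fixed point theorem.)

Let $\mathcal F$ consist of the invariant forms with a margin that are nonnegative on $\operatorname{gr}K$ for all $K\in\Lambda$. It contains all positive multiples of $[\cdot]$. Minimality gives:

> **(M)** An invariant form with a margin belongs to $\mathcal F$ as soon as it is nonnegative on $\operatorname{gr}K$ for one $K\in\Lambda$.

Call an invariant form $\gamma$ *admissible* if $\beta+s\gamma\in\mathcal F$ whenever $\beta\in\mathcal F$, $s>0$, and $\beta+s\gamma$ has a margin.

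**Lemma 4.** Let $\gamma$ be an invariant form and $C>0$. Suppose that $\beta+\eta\gamma\in\mathcal F$ whenever $\beta\in\mathcal F$ has margin $\delta$ and $0<\eta\le\delta/(2C)$. Then $\gamma$ is admissible.

*Proof.* Let $\beta\in\mathcal F$, and let $\delta$ be a common margin of $\beta$ and $\beta+s\gamma$. By convexity, every $\beta+t\gamma$ with $0<t\le s$ has margin $\delta$. Take $\eta=s/n\le\delta/(2C)$. Induction gives $\beta+j\eta\gamma\in\mathcal F$ for $j=1,\dots,n$. ∎

Let $\mathcal A$ be the linear span of $\Gamma$. Let $\mathcal P$ be the convex cone of all finite sums
$$p(x)=\sum_i q(r_ix),\qquad r_i\in\mathcal A.$$
These forms are invariant because $\Gamma$ is commutative.

**Lemma 5.** Every $p\in\mathcal P$ is admissible.

*Proof.* Take $K\in\Lambda$ and put $\bar K=m(g\cdot K)\in\Lambda$. Fix $u\in\mathcal K_+$ and write
$$x_g=u+(g\cdot K)u,\qquad \bar x=u+\bar Ku,\qquad y_g=x_g-\bar x\in\mathcal K_-,\qquad V=m(\|y_g\|^2).$$
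The $y_g$ have mean zero. If $\beta\in\mathcal F$ has margin $\delta$, Lemma 3 with $W=\mathcal K_-$ and $c=-\delta$ gives
$$\beta(\bar x)\ge\delta V.\tag{3}$$

For a finite sum $r=\sum_h c_hh\in\mathcal A$, put $|r|=\sum_h|c_h|\,\|h\|$ and $w_g=\sum_h c_h\,h\,y_{h^{-1}g}$. Invariance of $m$ and the Cauchy–Schwarz inequality give
$$m(w_g)=0,\qquad m(\|w_g\|^2)\le|r|^2V.$$
Moreover,
$$r\bar x+w_g=\sum_h c_h\,h\,x_{h^{-1}g}\in g\operatorname{gr}K,$$
and $q\ge0$ on this subspace. Lemma 3 with $W=\mathcal K$ and $c=1$ gives
$$q(r\bar x)\ge-|r|^2V.\tag{4}$$

Put $C=1+\sum_i|r_i|^2$, so that $p\le C\|\cdot\|^2$. For $0<\eta\le\delta/(2C)$, the form $\beta+\eta p$ has a margin. By (3) and (4) it is nonnegative on $\operatorname{gr}\bar K$. Now apply (M) and Lemma 4. ∎

**Lemma 6.** Let $\gamma_k$ be admissible forms with $\gamma_k\le C\|\cdot\|^2$ for a common $C>0$. Let $B$ be a bounded form with $\limsup_k\gamma_k(x)\le B(x)$ for every $x$. Then there is an admissible form $\gamma\le B$.

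*Proof.* The pointwise limit of the $\gamma_k$ along a free ultrafilter is quadratic and invariant. Let $\gamma$ be its upper semicontinuous envelope. Then $\gamma$ is an invariant form with $\gamma\le B$ and $\gamma\le C\|\cdot\|^2$.

Let $\beta\in\mathcal F$ have margin $\delta$, and let $0<\eta\le\delta/(2C)$. Each $\beta+\eta\gamma_k$ has a margin, so it is nonnegative on $\operatorname{gr}K$ for every $K\in\Lambda$. This inequality survives passage to the limit and to the envelope. Since $\beta+\eta\gamma$ also has a margin, it belongs to $\mathcal F$. Apply Lemma 4. ∎

### 3.3. One extension step

Operators on $\mathcal K$ act on $\mathcal K\otimes\ell^2$ through the first factor.

**Proposition 7.** Let $e\in\mathcal K_+$ and $\xi\in\ell^2$ be unit vectors, and let $\varepsilon>0$. There is an invariant dual pair $(L',L_-\otimes\ell^2)$ in $\mathcal K\otimes\ell^2$ with
$$L'\supset L_+\otimes\ell^2,\qquad \operatorname{dist}(e\otimes\xi,P_+L')\le\varepsilon .$$

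*Proof.* Call a bounded form $B$ *blocked* if $B\ge\gamma$ for some admissible $\gamma$.

*Step 1: a sequence of forms that are not blocked.* Let $P_e=\langle\cdot,e\rangle e$ and
$$B_0(x)=[x]-2\|P_ex\|^2+2\varepsilon^{-2}\|(P_+-P_e)x\|^2 .$$
Suppose that $\gamma\le B_0$ is admissible. Then $\frac12[\cdot]+\gamma$ has a margin, so it belongs to $\mathcal F$. But at $x=e+Ke$, $K\in\Lambda$, its value is at most $\frac32[x]-2<0$. Thus $B_0$ is not blocked.

Let $E_k$ be finite-rank Hilbert space projections increasing to $I$, and put $\omega_k(x)=\|(I-E_k)x\|^2$. By Lemma 6, if $B+\omega_k$ is blocked for infinitely many $k$, then $B$ is blocked. So we can choose $k_1<k_2<\cdots$ such that none of the forms
$$B_n=B_0+\omega_{k_1}+\dots+\omega_{k_n}$$
is blocked.

*Step 2: separation.* For a density operator $\rho=\sum_j\langle\cdot,x_j\rangle x_j$, with $\sum_j\|x_j\|^2=1$, and a form $\beta$, put $\rho(\beta)=\sum_j\beta(x_j)$. Since $\beta$ is a decreasing limit of bounded forms, $\rho(\beta)$ depends only on $\rho$ and is upper semicontinuous in the trace norm.

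We claim that for every $n\ge1$ and every nonempty finite set $F=\{p_1,\dots,p_d\}\subset\mathcal P$ there is a density operator $\rho_{n,F}$ with
$$\rho_{n,F}(p_i)\ge-1/n\quad(1\le i\le d),\qquad\rho_{n,F}(B_n)\le1/n.\tag{5}$$

Let $D=\bigcap_i\operatorname{Dom}p_i$. If $D=0$, then $\sum_i p_i\le B_n$, and $B_n$ is blocked by Lemma 5. So $D\ne0$. The vectors
$$(-\rho(B_n),\rho(p_1),\dots,\rho(p_d)),$$
with $\rho$ a finite-rank density operator with range in $D$, form a nonempty convex subset of $\mathbb R^{d+1}$.

If the claim fails, this set misses $(-1/n,\infty)^{d+1}$. Separation gives $t_0,\dots,t_d\ge0$ with sum $1$ such that
$$\sum_{i\ge1}t_ip_i(x)-t_0B_n(x)\le-\|x\|^2/n\qquad(x\in D).$$
The forms $p_i$ and $-B_n$ are bounded above. We may therefore increase all the $t_i$ slightly, making them positive, while keeping the left side nonpositive on $D$. Then $\sum_{i\ge1}(t_i/t_0)p_i\le B_n$ on all of $\mathcal K$, since the sum is $-\infty$ outside $D$. By Lemma 5, $B_n$ is blocked. This contradiction proves (5).

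*Step 3: compactness.* The $\omega_k$ decrease, so (5) gives
$$j\,\rho_{n,F}(\omega_{k_j})\le1+\|B_0\|\qquad(j\le n).$$
Every density operator satisfies $\|\rho-E_k\rho E_k\|_1\le2\rho(\omega_k)^{1/2}$.

Order the pairs $(n,F)$ by size and inclusion. Pass to a subnet along which $E_k\rho_{n,F}E_k$ converges for each $k$. By the two estimates, this subnet converges in trace norm to a density operator $\rho$. By (5), upper semicontinuity, and $B_0\le B_n$,
$$\rho(p)\ge0\quad(p\in\mathcal P),\qquad\rho(B_0)\le0.$$

*Step 4: the subspace.* Write $\rho=\sum_j\langle\cdot,x_j\rangle x_j$, and regard $x=(x_j)$ as a unit vector of $\mathcal K\otimes\ell^2$. For every $r\in\mathcal A$ we have $\sum_jq(rx_j)\ge0$. Hence all $rx_j$ lie in $L_-^\perp$, and for $l=(l_j)\in L_+\otimes\ell^2$,
$$[rx+l]=\sum_j[rx_j+l_j]\ge\sum_jq(rx_j)\ge0.$$
So $L'=\overline{\mathcal Ax+L_+\otimes\ell^2}$ is invariant, nonnegative, and orthogonal to $L_-\otimes\ell^2$.

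In particular $[x]\ge0$, so $P_+x\ne0$. The inequality $\rho(B_0)\le0$ now gives
$$\|(P_+-P_e)x\|\le\varepsilon\|P_ex\|.$$
Thus $P_ex=e\otimes\xi'$ with $\xi'\ne0$, and $P_+x/\|\xi'\|$ is within $\varepsilon$ of $e\otimes\xi'/\|\xi'\|$. Finally, apply to $L'$ a unitary of the factor $\ell^2$ that takes $\xi'/\|\xi'\|$ to $\xi$. ∎

### 3.4. Exhaustion

Fix a unit vector $\xi\in\ell^2$. Let $\mathcal K_n=\mathcal K\otimes(\ell^2)^{\otimes n}$, embedded in $\mathcal K_{n+1}$ by $x\mapsto x\otimes\xi$. Let $\mathcal K_\infty$ be the Hilbert space inductive limit. For each $n$ we have $\mathcal K_\infty=\mathcal K_n\otimes\mathcal E_n$, where $\mathcal E_n\cong\ell^2$ is the infinite tensor product of the remaining factors.

Choose unit vectors $e_n\in P_+\mathcal K_n$ such that every unit vector of $P_+\mathcal K_\infty$ is a cluster point of $(e_n)$. Start with $L_0=L_+$. Apply Proposition 7 successively to the pairs $(L_n,L_-\otimes(\ell^2)^{\otimes n})$. This gives
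$$L_{n+1}\supset L_n\otimes\ell^2,\qquad \operatorname{dist}(e_n,P_+L_{n+1})\le1/(n+1).$$

Let $L$ be the closure of the increasing union of the spaces $L_n\otimes\mathcal E_n$. It is invariant and nonnegative, contains $L_+\otimes\mathcal E_0$, and is orthogonal to $L_-\otimes\mathcal E_0$. The subspace $P_+L$ is closed and dense in $P_+\mathcal K_\infty$. By fact 1, $L$ is maximal nonnegative. This proves Theorem 2. ∎

## 4. Noncommutative groups: proof of Theorem 1(a) and (b)

Let $G$ be noncommutative and $U$ strongly continuous. Then $U$ extends by continuity to the closure of $G$, and $S$ remains invariant because it is closed. So assume that $G$ is closed.

The group $G$ contains a nontrivial translation, namely a commutator. Conjugating it gives arbitrarily small translations, so $G$ contains all translations. Hence either $G=\mathcal G$, or
$$G=\{x\mapsto\alpha^nx+b:\ n\in\mathbb Z,\ b\in\mathbb R\}\quad\text{for some }\alpha>1.\tag{6}$$

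For $\varphi\in C_c^\infty(\mathbb R)$, write $\varphi(s)=\int\hat\varphi(b)e^{ibs}\,db$. Using (1), define
$$\Phi(\varphi)=\int\hat\varphi(b)T_b\,db,\qquad \Phi(1)=I.$$
Then $\Phi$ is a homomorphism on $\mathbb C+C_c^\infty(\mathbb R)$, continuous in $\varphi\in C_c^\infty(\mathbb R)$. Its values preserve every closed translation-invariant subspace. For $\varphi\in C_c^\infty(\mathbb R)$,
$$\Phi(\varphi)^\#=\Phi(\bar\varphi),\qquad T_b\Phi(\varphi)=\Phi(e^{ib\,\cdot}\varphi),\qquad\pi(g)\Phi(\varphi)\pi(g)^{-1}=\Phi(\varphi(a\,\cdot)).$$

**Lemma 8.** Suppose that there is a $G$-invariant dual pair with
$$\Phi(\varphi)L_-^\perp\subset L_+\tag{7}$$
for all $\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$. Then $S$ has a $G$-invariant maximal dissipative extension.

*Proof.* By Zorn's lemma, enlarge $L_+$ to be maximal among the $G$-invariant nonnegative subspaces of $L_-^\perp$. It is closed, and (7) persists.

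*Every completion is translation invariant.* Let $x\in L_-^\perp$ and $y\in L_+^\perp$. By (7), the Fourier transform of $b\mapsto[T_bx,y]$ is supported at $0$. By (1), this function is a polynomial of degree at most one. With $\Delta=T_1-I$, it follows that
$$T_bx\in x+b\Delta x+L_+.\tag{8}$$

Let $q$ be the form (2). It is $G$-invariant and constant on cosets of $L_+$. For $x\in\operatorname{Dom}q$ we have $\Delta x\in\operatorname{Dom}q$, and $q(x+b\Delta x)=q(x)$ for all real $b$. Hence $q(\Delta x)=0$.

So $L_++\Delta\operatorname{Dom}q$ is a nonnegative subspace of $L_-^\perp$. It is $G$-invariant, because
$$\pi(g)\Delta x=(T_a-I)\pi(g)x\in a\Delta\pi(g)x+L_+.$$
By maximality, $\Delta\operatorname{Dom}q\subset L_+$. Every completion lies in $\operatorname{Dom}q$ and contains $L_+$, so it is translation invariant by (8).

*Averaging resolvents.* The contractions whose graphs are completions form a nonempty $G$-invariant set. This set is convex and weakly closed, since it is defined by the conditions $KP_+l=P_-l$ for $l\in L_+$ and $[u+Ku,l]=0$ for $u\in\mathcal K_+$, $l\in L_-$. Take $K$ in this set and a left-invariant mean $m$ on $G$. Then $\bar K=m(g\cdot K)$ is in the set as well.

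For $\operatorname{Im}z<0$ put $R_K(z)=(A_K-z)^{-1}$, so that $\|R_K(z)\|\le1/|\operatorname{Im}z|$. From $A_{g\cdot K}U_g=U_g(aA_K+b)$ we get
$$R_{g\cdot K}(az+b)=a^{-1}U_gR_K(z)U_g^*.\tag{9}$$
The mean $R(z)=m(R_{g\cdot K}(z))$ is holomorphic, by the uniform bound. By (9) and left invariance,
$$R(az+b)=a^{-1}U_gR(z)U_g^*\qquad(g\in G).\tag{10}$$

For $f_0\in\operatorname{Dom}S$ and $u\in\ker(S^*-i)$ we have $(A_K+i)(f_0+u+Ku)=(S+i)f_0+2iu$. Therefore
$$R_K(-i)=R_0(-i)+(2i)^{-1}KQ,$$
where $Q$ is the orthogonal projection of $H$ onto $\ker(S^*-i)$. This is affine and weakly continuous in $K$, so $R(-i)=R_{\bar K}(-i)$.

Since $\bar K$ is fixed by translations, (9) and (10) give $R=R_{\bar K}$ on the line $-i+\mathbb R$. By analyticity, they agree on the whole lower half-plane. Now (10) says that $A_{\bar K}$ is $G$-invariant. ∎

### The full group: proof of (b)

We construct a pair satisfying (7), adapting von Neumann's proof of the Stone–von Neumann theorem.

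Fix a sign $\sigma=\pm1$. For $f\in C_c^\infty(\mathbb R)$, let $M(f)=\Phi(\varphi)$, where $\varphi(\sigma e^s)=f(s)$ and $\varphi=0$ elsewhere. Put $W_t=\pi(x\mapsto e^{-t}x)$ and $f_t=f(\cdot-t)$, so that $W_tM(f)=M(f_t)W_t$. For $f,h\in C_c^\infty(\mathbb R)$ define
$$\Theta(f,h)=\int M(f)W_tM(\bar h)\,dt=\int M(f\bar h_t)W_t\,dt .$$
The integrand has compact support. Directly from the definition,
$$\Theta(f,h)^\#=\Theta(h,f),\qquad M(k)\Theta(f,h)=\Theta(kf,h),\qquad W_t\Theta(f,h)=\Theta(f_t,h).$$
Consequently,
$$\Theta(f,h)\Theta(k,j)=\int\Theta\big(f\cdot(\bar hk)_t,\,j\big)\,dt=\langle k,h\rangle_{L^2}\,\Theta(f,j).$$

Fix $\psi\in C_c^\infty(\mathbb R)$ with $\|\psi\|_{L^2}=1$. Then $P=\Theta(\psi,\psi)$ satisfies $P=P^2=P^\#$. By fact 3, its range is the orthogonal sum of a positive definite subspace $V_+$ and a negative definite subspace $V_-$.

Let $L_\pm^\sigma$ be the closed span of the vectors $\Theta(f,\psi)v$ with $v\in V_\pm$. These subspaces are invariant under dilations and translations. They form a dual pair, because
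$$[\Theta(f,\psi)v,\Theta(h,\psi)w]=\langle f,h\rangle_{L^2}[v,w]\qquad(v,w\in\operatorname{Ran}P).$$
The subspaces for the two signs $\sigma$ are mutually orthogonal, since the corresponding functions $\varphi$ have disjoint supports. Hence $L_\pm=\overline{L_\pm^{+1}+L_\pm^{-1}}$ is an invariant dual pair.

Let $x\in L_-^\perp$. The vector $v=\Theta(\psi,h)x$ lies in $\operatorname{Ran}P$ and is orthogonal to $V_-$, so $v\in V_+$. Thus
$$\Theta(f,h)x=\Theta(f,\psi)v\in L_+.$$
Multiplying both $f(s)$ and $h(s)$ by $e^{i\lambda s}$, we obtain, for $y\in L_+^\perp$,
$$\int e^{i\lambda t}\,[M(f\bar h_t)W_tx,y]\,dt=0\qquad(\lambda\in\mathbb R).$$
The continuous function $t\mapsto[M(f\bar h_t)W_tx,y]$ therefore vanishes. Taking $t=0$ and $h=1$ on $\operatorname{supp}f$ gives $M(f)x\in L_+$.

This holds for both signs, so (7) holds. Lemma 8 proves (b), and hence also (a) for $G=\mathcal G$. ∎

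### The groups (6): end of the proof of (a)

Fix $c>0$ and put $I_n=\{s:\ c<\alpha^n|s|<\alpha c\}$, $n\in\mathbb Z$. These open sets are disjoint.

**Claim.** If a $G$-invariant dual pair $(L_+,L_-)$ has a translation-invariant completion $L$, then it is contained in a $G$-invariant dual pair satisfying (7) for all $\varphi\in C_c^\infty(I_n)$ and all $n$.

*Proof.* The spaces $L^n=\pi(x\mapsto\alpha^nx)L$ are also translation-invariant completions. Let $L_+'$ be the closed span of $L_+$ and all $\Phi(\varphi)L^n$ with $n\in\mathbb Z$, $\varphi\in C_c^\infty(I_n)$. Define $L_-'$ in the same way from $L_-$ and $(L^n)^\perp$. Both spaces are $G$-invariant.

Let $v=l+\sum_n x_n$ and $v'=l'+\sum_n x_n'$ be finite sums of generators, grouped by $n$. Each of $v,v'$ may belong to either space. For the finitely many $n$ involved, choose a real $\theta_n\in C_c^\infty(I_n)$ equal to $\pi/2$ on the supports of all $\varphi$ occurring in $x_n$ and $x_n'$. Put $\chi_n=\sin\theta_n$ and $\chi=\prod_n\cos\theta_n$. Since $\chi^2+\sum_n\chi_n^2=1$,
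$$[v,v']=[\Phi(\chi)l,\Phi(\chi)l']+\sum_n[\Phi(\chi_n)l+x_n,\ \Phi(\chi_n)l'+x_n'].$$
The first term is evaluated within the dual pair $(L_+,L_-)$, and the $n$-th within the dual pair $(L^n,(L^n)^\perp)$. Hence $(L_+',L_-')$ is a dual pair.

Let $x\perp L_-'$ and $\varphi\in C_c^\infty(I_n)$. Then $\Phi(\varphi)x\perp(L^n)^\perp$, so $\Phi(\varphi)x\in L^n$. Choose $k\in C_c^\infty(I_n)$ with $k\varphi=\varphi$. Then $\Phi(\varphi)x=\Phi(k)\Phi(\varphi)x\in L_+'$. ∎

Apply Theorem 2 to the translation group and the zero pair, and then the Claim with $c=1$. Apply Theorem 2 to the translation group and the resulting pair, and then the Claim with $c=\sqrt\alpha$.

Inclusion (7) persists when a pair is enlarged or tensored with $\ell^2$. The two families of sets $I_n$ cover $\mathbb R\setminus\{0\}$. By a partition of unity, the final pair in $\mathcal K\otimes\ell^2\otimes\ell^2\cong\mathcal K\otimes\ell^2$ satisfies the hypothesis of Lemma 8 for $S\otimes I$. This completes the proof of (a). ∎

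## 5. One finite index: proof of Theorem 1(c)

**Proposition 9.** Let $\kappa=\dim\mathcal K_+<\infty$. Let $\Gamma$ be a group of $J$-unitary operators with a commutative subgroup $N$ that contains all commutators. Suppose that $\|T^k\|=O(|k|)$ as $|k|\to\infty$ for each $T\in N$. Then $\Gamma$ has an invariant maximal nonnegative subspace.

By (1), the proposition applies to $\pi(G)$, with $N$ the image of the translations in $G$. If instead $\dim\mathcal K_-<\infty$, apply it to $-[\cdot,\cdot]$ and take the orthogonal complement. So Proposition 9 implies (c).

*Proof.* We use induction on $\kappa$; the case $\kappa=0$ is trivial. The hypotheses pass to subgroups, restrictions and quotients.

It suffices to find a nonzero invariant nonnegative subspace $X$. Indeed, replacing $X$ by $X\cap X^\perp$ when this is nonzero, we may assume that $X$ is neutral or positive definite. We then apply the induction hypothesis to $X^\perp/X$ or to $X^\perp$, respectively, and add $X$. Suppose, for a contradiction, that no such $X$ exists.

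We first prove the following statement.

> $(*)$ Let $M$ be a commutative normal subgroup whose elements have only unimodular eigenvalues. Then $M$ acts by scalars on some closed nondegenerate $\Gamma$-invariant subspace of positive index $\kappa$.

The joint eigenspaces of $M$ are mutually orthogonal and are permuted by $\Gamma$. By fact 5, one of them, $E$, contains a nonzero nonnegative vector. Let $\Gamma_E$ be its stabilizer.

The space $E$ has no nonzero $\Gamma_E$-invariant nonnegative subspace. Otherwise the translates of that subspace would be mutually orthogonal and would span a subspace $X$ as above. In particular $E\cap E^\perp=0$. So $E$ has positive index at least $1$, and by the induction hypothesis its positive index must be $\kappa$. Then $E^\perp$ is negative definite and contains no translate of $E$. Hence $E$ is $\Gamma$-invariant, which proves $(*)$.

By the growth assumption, $(*)$ applies to $N$. Restrict $\Gamma$ to the resulting subspace and adjoin the unimodular scalars. We may thus assume that $N$ is the group of unimodular scalars.

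Suppose that some $g\in\Gamma$ has an eigenvalue $\lambda$ with $|\lambda|\ne1$. The eigenvectors of $g$ with eigenvalues of modulus $|\lambda|$ span a neutral subspace. It is $\Gamma$-invariant, because commutators are unimodular scalars. This is excluded, so all eigenvalues of all elements of $\Gamma$ are unimodular.

Let $M$ be a maximal commutative subgroup of $\Gamma$. It contains $N$, so it is normal. By $(*)$, it acts by scalars on a nonzero invariant subspace. The scalar commutator of any $g\in\Gamma$ with any element of $M$ therefore equals $1$. By maximality $M=\Gamma$, and fact 5 gives a contradiction. ∎

## 6. The role of the multiplicity

**Proposition 10.** Let $Y=Y^\#$ be a bounded operator on a separable Krein space $E$. There is a symmetric operator $S$, invariant under a strongly continuous representation of the dilation group, whose invariant maximal dissipative extensions correspond bijectively to the $Y$-invariant maximal nonnegative subspaces of $E$.

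*Proof.* Rescale so that $\|Y\|<1/2$. In $L^2(\mathbb R_+;E)$, let $S$ be the closure of
$$\tau f=-iJf'-x^{-1}JYf,\qquad f\in C_c^\infty((0,\infty);E).$$
It is symmetric, and it is invariant under $(U_af)(x)=a^{1/2}f(ax)$. The domain of $S^*$ consists of the locally $H^1$ functions $f\in L^2$ with $\tau f\in L^2$. Such functions lie in $H^1(1,\infty)$, so they vanish at infinity.

Write $f(x)=x^{iY}v(x)$. Then $\tau f=-iJx^{iY}v'$. On $(0,1)$ we have $\|x^{\pm iY}\|\le x^{-\|Y\|}$, which is square integrable. So $v'$ is integrable near $0$, and $v(0)$ exists. Every value of $v(0)$ occurs, as one sees by cutting off a constant $v$. Since $x^{iY}$ is $J$-unitary, integration by parts gives
$$\operatorname{Im}\langle S^*f,f\rangle=\tfrac12[v(0)].$$
Thus $f\mapsto v(0)/\sqrt2$ identifies the boundary space with $E$. Under this identification $\pi(x\mapsto ax)=a^{iY}$. A closed subspace is invariant under all $a^{iY}$ exactly when it is invariant under $Y$. ∎
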